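\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bigo}{\mathcal O}
\newcommand{\spec}{\mathfrak S}
\newcommand{\vecx}{\mathbf x}
\newcommand{\varep}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tnum}{\rm(\roman*)}
\newcommand{\rnum}{\rm(\alph*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Complete expansions for the Navier--Stokes equations]{Complete asymptotic expansions for the Navier--Stokes equations with decaying body forces}
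\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Navier--Stokes equations, long-time behavior, asymptotic expansions, normalization map, superexponential decay}
\subjclass[2020]{35Q30; 76D05; 35C20; 35B40}

\begin{document}

\begin{abstract}
We study the three-dimensional periodic Navier--Stokes equations with a force that decays in time. Hoang proved that a coherent expansion of the force in a Gevrey--Sobolev space $G_{\alpha,\sigma}$, $\alpha\ge1/2$, gives an expansion in $G_{\alpha+1-\rho,\sigma}$, $\rho>0$, common to all Leray--Hopf weak solutions. We prove this for all $\alpha\ge-1/2$, for a larger class of expansions, and in a Besov--Gevrey space of order exactly $\alpha+1$. This space is the smallest possible, and the statement with $\rho=0$ is false. We then continue the expansion beyond all orders: for every force tending to zero, the difference of two solutions has a complete expansion of Foias--Saut type. It determines the solution for large time if the force is square integrable in time with values in $L^2$. The exponent two is optimal. We construct a smooth force, decaying like $t^{-1/2+o(1)}$ in every Sobolev norm, with two distinct solutions that approach each other faster than any exponential.
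\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Consider a viscous, incompressible fluid with velocity $\mathbf u(\vecx,t)$, pressure $p(\vecx,t)$ and body force $\mathbf f(\vecx,t)$, all periodic in $\vecx\in\R^3$. With unit viscosity, the Navier--Stokes equations (NSE) read
\begin{equation}\label{nse}
\partial_t\mathbf u+(\mathbf u\cdot\nabla)\mathbf u-\Delta\mathbf u=-\nabla p+\mathbf f,\qquad \operatorname{div}\mathbf u=0.
\end{equation}
We write $u(t)=\mathbf u(\cdot,t)$ and $f(t)=\mathbf f(\cdot,t)$, and ask how $u(t)$ behaves when $f(t)\to0$ as $t\to\infty$.

For potential forces, Foias and Saut \cite{FS87} showed that every regular solution has an expansion
\begin{equation}\label{FS}
u(t)\sim\sum_{n=1}^\infty q_n(t)e^{-\nu_nt}.
\end{equation}
Here the $q_n$ are polynomials in $t$, and the $\nu_n$ run through the additive semigroup generated by the eigenvalues of the Stokes operator. The expansion depends on the solution through a sequence of eigenfunctions, the value of the \emph{normalization map}, and this sequence determines the solution. Hoang and Martinez extended \eqref{FS} to Gevrey classes \cite{HM1} and to exponentially decaying forces \cite{HM2}. The normalization map is also the basis of a recent Hartman--Grobman theorem for the unforced NSE \cite{LLS}.

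More slowly decaying forces were treated by Cao and Hoang \cite{CaH1,CaH2}, and then by Hoang \cite{H22}. Let $\psi(t)$ be $t$ or an iterated logarithm of $t$, and let $G_{\alpha,\sigma}$ be the Gevrey--Sobolev space of section \ref{prelim}. Suppose that
\begin{equation}\label{fcoh}
f(t)\sim\sum_{n=1}^\infty\phi_n(t)\psi(t)^{-\mu_n}\quad\text{in }G_{\alpha,\sigma},\qquad\alpha\ge1/2,
\end{equation}
where the $\phi_n$ are suitable combinations of complex powers of $e^t,t,\ln t,\ln\ln t,\ldots$ Theorems 6.7 and 6.11 of \cite{H22} state that every Leray--Hopf weak solution satisfies
\begin{equation}\label{ucoh}
u(t)\sim\sum_{n=1}^\infty\xi_n(t)\psi(t)^{-\mu_n}\quad\text{in }G_{\alpha+1-\rho,\sigma}\text{ for all }\rho\in(0,1),
\end{equation}
with functions $\xi_n$ of the same type, computed from the force. The class of coefficients was enlarged in \cite{H24} by means of subordinate variables.

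These results leave two matters open. The first is the correct range of $\alpha$ and the correct space in \eqref{ucoh}. The second is that \eqref{ucoh}, unlike \eqref{FS}, is the same for all solutions. The only information we know of on what comes after it is in \cite{CaH1}: if the expansions are convergent series in $1/t$, then the remainder is $\bigo(t^\beta e^{-t})$ for some $\beta$. We address both matters.

\begin{enumerate}[label=\rm(\Alph*)]
\item The expansion \eqref{ucoh} holds for every $\alpha\ge-1/2$, which is the whole range in which $G_{\alpha,0}$ lies in the usual space $V'$ of forces for Leray--Hopf solutions. It holds for all \emph{coherent systems} of decaying functions, and in a space $X_{\alpha+1,\sigma}$ that is contained in every $G_{\alpha+1-\rho,\sigma}$ (Theorem \ref{thmA}). No smaller linear space will do, and in particular one cannot take $\rho=0$ (Theorem \ref{thmopt}).

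\item Assume only that $f(t)\to0$ in $G_{\alpha,\sigma}$, and fix one solution $u_*$. Then every Leray--Hopf weak solution has an expansion
\begin{equation}\label{full}
u(t)\sim u_*(t)+\sum_{n=1}^\infty h_n(t,\xi)e^{-\nu_nt}.
\end{equation}
The $h_n$ grow subexponentially in $t$, and are polynomials in a sequence $\xi=\mathcal W(u)$ of eigenfunctions of the Stokes operator (Theorem \ref{thmB}). For a coherent force, $u_*$ has the expansion \eqref{ucoh}, so \eqref{full} joins \eqref{ucoh} and \eqref{FS}.

\item For $\alpha>-1/4$, the sequence $\mathcal W(u)$ determines $u$ for large time if $f$ is square integrable in time. This is false if the exponent $2$ is replaced by any $p>2$, even for smooth forces (Theorem \ref{thmC}).
\end{enumerate}
The cases of (C) that remain open are listed in Remark \ref{open}.

The proofs of (A) and (B) use Gevrey norms as in \cite{FT}, the Lyapunov--Perron method \cite{Henry}, and the inductive scheme of \cite{FS87}. The positive half of (C) is the classical Dirichlet quotient argument \cite{AN,BT}. The counterexample takes the most work. It belongs to the line of examples of superexponential decay that includes Meshkov's \cite{Mesh}, and its closest predecessor is due to Rowan \cite{Rowan}. He obtained such decay for a passive scalar with a Lipschitz drift on $\mathbb T^3$ and with a smooth drift on $\mathbb T^4$. The following ideas are in his paper: shear flows that carry one Fourier mode exactly to another, alternating uphill and downhill moves, and a Newton iteration on dyadic time intervals (see also \cite{ACU}). We add an arithmetic lemma that makes smooth drifts possible in three dimensions, the control of the polarization of a divergence-free field in the presence of pressure and stretching, and the estimates that give the decay $t^{-1/2+o(1)}$ of the force.

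The plan of the paper is as follows. Section \ref{prelim} contains the functional setting and the eventual regularity of weak solutions. Coherent systems are defined in section \ref{classes}. Section \ref{linear} deals with approximate solutions and the linearized NSE. The main results are stated and proved in section \ref{results}, except for the counterexample, which is constructed in section \ref{example}.

\section{Preliminaries}\label{prelim}

The notation $\bigo(\cdot)$ for functions of $t$ refers to $t\to\infty$. The letter $C$ denotes positive constants that may change from line to line.

\subsection{Functional setting}
Let $\Omega=(0,\ell_1)\times(0,\ell_2)\times(0,\ell_3)$ be the period box, with $\max\ell_j=2\pi$. Let $H$ be the space of real, periodic, divergence-free $L^2$ vector fields with zero average. Its inner product and norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|$, and $\mathcal P$ is the Leray projection onto $H$. Let $A=-\Delta$ be the Stokes operator and $B(u,v)=\mathcal P\operatorname{div}(u\otimes v)=\mathcal P((u\cdot\nabla)v)$. The spectrum $\spec(A)$ is discrete and its least element is $1$. For $\Lambda\in\R$, let $R_\Lambda$ be the orthogonal projection onto $\ker(A-\Lambda)$. Linear and bilinear maps are extended to complex vector fields without change of notation.

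For $\alpha\in\R$ and $\sigma\ge0$, the space $G_{\alpha,\sigma}$ consists of the real, periodic, divergence-free distributions with zero average for which
\[
|u|_{\alpha,\sigma}=|A^\alpha e^{\sigma A^{1/2}}u|<\infty.
\]
Thus $V=G_{1/2,0}$, with norm $\|\cdot\|$, and $V'=G_{-1/2,0}$. For integers $j\ge0$, let $\Pi_j$ be the spectral projection of $A$ for the interval $[2^j,2^{j+1})$. The \emph{Besov--Gevrey space} $X_{\alpha,\sigma}$ is defined by the norm $\sup_{j}|\Pi_ju|_{\alpha,\sigma}$. For $\sigma=0$ this is the norm of $B^{2\alpha}_{2,\infty}$. Clearly,
\[
G_{\alpha,\sigma}\subsetneq X_{\alpha,\sigma}\subset G_{\alpha-\rho,\sigma}\quad\text{for all }\rho>0.
\]
From now on we fix $\alpha\ge-1/2$ and $\sigma\ge0$, and abbreviate
\[
X=X_{\alpha+1,\sigma},\qquad Y=G_{\alpha,\sigma}.
\]

\begin{lemma}\label{Blem}
One has $|B(u,v)|_{\alpha,\sigma}\le C|u|_{\alpha+7/8,\sigma}|v|_{\alpha+7/8,\sigma}$, where $C$ is independent of $\sigma$ and bounded for bounded $\alpha\ge-1/2$. In particular, $\|B(u,v)\|_Y\le C\|u\|_X\|v\|_X$.
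\end{lemma}

\begin{proof}
Let $r=2\alpha+1\ge0$. The Fourier coefficient of $A^\alpha e^{\sigma A^{1/2}}B(u,v)$ at a wave vector $k$ is bounded by
\[
C\sum_{k'+k''=k}(|k'|^r+|k''|^r)\,e^{\sigma|k'|}|\widehat u_{k'}|\,e^{\sigma|k''|}|\widehat v_{k''}|.
\]
This is the Fourier coefficient of a sum of two products of scalar functions. Apply Parseval's identity, H\"older's inequality and the embedding $H^{3/4}\subset L^4$, noting that $r+3/4=2(\alpha+7/8)$.
\end{proof}

The functional form of \eqref{nse} is
\begin{equation}\label{fnse}
u'+Au+B(u,u)=f.
\end{equation}
Let $f\in L^2_{\rm loc}([0,\infty),V')$. A \emph{Leray--Hopf weak solution} is a weakly continuous function $u:[0,\infty)\to H$ in $L^2_{\rm loc}([0,\infty),V)$ that satisfies \eqref{fnse} in the sense of $V'$-valued distributions, and satisfies
\begin{equation}\label{energy}
\frac12|u(t)|^2+\int_{t_0}^t\|u\|^2\dd\tau\le\frac12|u(t_0)|^2+\int_{t_0}^t\langle f,u\rangle\dd\tau\quad\text{for all }t\ge t_0,
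\end{equation}
for $t_0=0$ and almost all $t_0>0$. Such solutions exist for all initial data in $H$, see \cite{Temam}. Solutions on $[T,\infty)$ are defined by translation, and all results below apply to them.

Except for Leray--Hopf solutions, differential equations and integrals will be understood on each eigenspace of $A$. Functions of $t$ with values in $X$ will always be locally bounded and have continuous Fourier coefficients. They are then continuous in $G_{\alpha+7/8,\sigma}$.

Note that a solution $u$ of \eqref{fnse} which is locally bounded in $G_{3/8,0}\subset L^4$ is a Leray--Hopf weak solution. Indeed, $B(u,u)$ is then locally bounded in $V'$, and the linear theory gives $u\in L^2_{\rm loc}(V)$, $u'\in L^2_{\rm loc}(V')$ and equality in \eqref{energy}.

\subsection{Decaying forces and eventual regularity}

\begin{assumption}\label{A1}
The force $f$ belongs to $L^2_{\rm loc}([0,\infty),V')$, and $\|f(t)\|_Y\to0$ as $t\to\infty$.
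\end{assumption}

\begin{lemma}\label{duhamel}
Let $0\le\gamma<1$, and let $F>0$ be such that $e^{\gamma t}F(t)$ is nondecreasing. If $\|g\|_Y\le F$ on $[T,t]$, then
\[
\Big\|\int_T^te^{-(t-\tau)A}g(\tau)\dd\tau\Big\|_X\le\frac2{1-\gamma}F(t).
\]
\end{lemma}

\begin{proof}
We have $|\Pi_je^{-sA}g|_{\alpha+1,\sigma}\le2^{j+1}e^{-2^js}\|g\|_Y$ and $F(t-s)\le e^{\gamma s}F(t)$. Integrate in $s$, and use $2^{j+1}/(2^j-\gamma)\le2/(1-\gamma)$.
\end{proof}

\begin{theorem}\label{eventual}
Under Assumption \ref{A1}, every Leray--Hopf weak solution belongs to $X$ for large $t$, and $\|u(t)\|_X\to0$.
\end{theorem}

\begin{proof}
By \eqref{energy}, $\int_0^t\|u\|^2\le|u(0)|^2+\int_0^t|f|_{-1/2,0}^2=o(t)$. Hence, given a small $\varep>0$, there is a time $T$ such that $\|u(T)\|\le\varep$, \eqref{energy} holds with $t_0=T$, and $\|f(t)\|_Y\le\varep$ for $t\ge T$. Put
\[
\theta(t)=\min\{1,t-T\},\qquad\alpha_t=-\tfrac12+\theta(t)(\alpha+\tfrac12),\qquad\sigma_t=\theta(t)\sigma.
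\]
For $\lambda\ge1$ we have $(\alpha+\frac12)\ln\lambda+\sigma\sqrt\lambda\le\lambda/2+C$. Since $\theta(t)-\theta(\tau)\le\min\{1,t-\tau\}$, it follows for $t>\tau\ge T$ that
\[
|e^{-(t-\tau)A}g|_{\alpha_t+7/8,\sigma_t}\le C|A^{7/8}e^{-(t-\tau)A/2}g|_{\alpha_\tau,\sigma_\tau}\le C(t-\tau)^{-7/8}e^{-(t-\tau)/4}|g|_{\alpha_\tau,\sigma_\tau}.
\]
In the same way, $|e^{-(t-T)A}u(T)|_{\alpha_t+7/8,\sigma_t}\le C\varep$. By Lemma \ref{Blem}, the map
\[
z\mapsto e^{-(t-T)A}u(T)+\int_T^te^{-(t-\tau)A}\big(f-B(z,z)\big)\dd\tau
\]
is therefore a contraction of a ball of radius $C\varep$ for the norm $\sup_{t\ge T}|z(t)|_{\alpha_t+7/8,\sigma_t}$.

Its fixed point $z$ is bounded in $G_{3/8,0}$, so it is a Leray--Hopf weak solution in $L^8_{\rm loc}([T,\infty),L^4)$. By the Sather--Serrin theorem, a weak solution in this class coincides with every weak solution that has the same data and satisfies the energy inequality; see \cite[Theorem V.1.5.1]{Sohr}, whose proof is the same in the periodic case. Thus $u=z$, and $|u(t)|_{\alpha+7/8,\sigma}\le C\varep$ for $t\ge T+1$. Duhamel's formula from time $T+1$, together with Lemmas \ref{Blem} and \ref{duhamel}, gives $\|u(t)\|_X\le C\varep$ for $t\ge T+2$.
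\end{proof}

\section{Coherent systems and their expansions}\label{classes}

Let $\psi$ be a positive $C^1$ function for large $t$, with $\psi\to\infty$ and $\psi'/\psi\to0$. Let $(\mu_n)_{n\ge1}$ be a strictly increasing, divergent sequence of positive numbers whose range is closed under addition. For functions with values in a normed space $E$, we write $g\sim\sum_ng_n$ in $E$ if
\begin{equation}\label{simdef}
\Big\|g(t)-\sum_{n=1}^Ng_n(t)\Big\|_E=\bigo(\psi(t)^{-\mu})\quad\text{for all }N\in\N\text{ and }\mu<\mu_{N+1}.
\end{equation}
The terms $g_n$ will always be $\bigo(\psi^{-\mu})$ for all $\mu<\mu_n$. It is then equivalent to ask, as in \cite{H22}, that the estimate hold for each $N$ with some $\mu>\mu_N$.

\begin{definition}\label{system}
A \emph{coherent system} is a sequence $(\mathscr A_n)_{n\ge1}$ of complex linear spaces of scalar $C^1$ functions, defined for large $t$, such that each $\mathscr A_n$ is closed under conjugation and the following hold.
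\begin{enumerate}[label=\tnum]
\item If $\phi\in\mathscr A_n$, then $\phi=\bigo(\psi^{-\mu})$ for all $\mu<\mu_n$.
\item If $\mu_m+\mu_j=\mu_n$, then $\mathscr A_m\mathscr A_j\subset\mathscr A_n$.
\item If $\phi\in\mathscr A_n$, then $\phi'\sim\sum_{k>n}\phi^{[k]}$ for some $\phi^{[k]}\in\mathscr A_k$.
\end{enumerate}
For a real normed space $E$, let $\mathscr P_n(E)$ be the set of finite sums
\begin{equation}\label{pform}
p(t)=\Re\sum_je^{i\omega_jt}\phi_j(t)\xi_j,\qquad\omega_j\in\R,\quad\phi_j\in\mathscr A_n,\quad\xi_j\in E+iE.
\end{equation}
\end{definition}

\begin{example}\label{exsys}
Let $L_0(t)=t$, $L_{j+1}=\ln L_j$, and $\psi=L_m$. If $m=0$, assume that the range of $(\mu_n)$ is also closed under adding $1$.
\begin{enumerate}[label=\rnum]
\item Let $\mathscr A_n$ be spanned by the finite products $\prod_{j\ge0}L_j^{\beta_j}$ with $\Re\beta_j=0$ for $j<m$ and $\Re\beta_m=-\mu_n$. This gives the expansions of \cite{H22}.
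\item Let $\mathscr A_n$ consist of all smooth $\phi$ such that $\phi^{(j)}=\bigo(t^{-j}\psi^{-\mu})$ for all $j\ge0$ and $\mu<\mu_n$. For $m=0$ it contains $t^{-\mu_n}(\ln t+\ln\ln t)^\beta$, a function of the kind treated in \cite{H24}, and also $t^{-\mu_n}e^{\beta\sqrt{\ln t}}$, for all $\beta\in\C$.
\end{enumerate}
In both cases (iii) holds because $\phi'\in\mathscr A_k$ with $\mu_k=\mu_n+1$ if $m=0$, while $\phi'\sim0$ if $m\ge1$.
\end{example}

For $p\in\mathscr P_n(Y)$, fix a representation \eqref{pform} and expansions of the $\phi_j'$. Define $\mathcal Zp$ by replacing each $\xi_j$ with $(A+i\omega_j)^{-1}\xi_j$. Define $\mathcal Rp$ and $\mathcal R_kp$, for $k>n$, by replacing each $\phi_j$ with $\phi_j'$ and $\phi_j^{[k]}$, respectively. Since $|\lambda+i\omega|\ge\lambda$ for $\lambda>0$, we have $\mathcal Zp\in\mathscr P_n(G_{\alpha+1,\sigma})$. Moreover, $\mathcal R_kp\in\mathscr P_k(Y)$, and
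\begin{equation}\label{ZR}
(\mathcal Zp)'+A\mathcal Zp=p+\mathcal R\mathcal Zp,\qquad\mathcal Rp\sim\sum_{k>n}\mathcal R_kp\quad\text{in }Y.
\end{equation}
By Lemma \ref{Blem} and (ii), $B$ maps $\mathscr P_m(X)\times\mathscr P_j(X)$ into $\mathscr P_n(Y)$ when $\mu_m+\mu_j=\mu_n$.

\section{Asymptotic approximations and the linearized NSE}\label{linear}

The first result says that any decaying approximate solution approximates all weak solutions, with an error no larger than its residual.

\begin{theorem}\label{approx}
Let Assumption \ref{A1} hold, and let $F$ be as in Lemma \ref{duhamel} for large $t$. Suppose that $\|U(t)\|_X\to0$ and
\[
U'+AU+B(U,U)=f+R,\qquad\|R(t)\|_Y=\bigo(F(t)).
\]
Then every Leray--Hopf weak solution satisfies $\|u(t)-U(t)\|_X=\bigo(F(t))$.
\end{theorem}

\begin{proof}
The difference $v=u-U$ solves $v'+Av=-B(u,v)-B(v,U)-R$. For large $T$ and $S>T$, let $M=\sup_{[T,S]}\|v\|_X/F$, which is finite. We have $e^{-(t-T)}\le F(t)/F(T)$, so Lemmas \ref{Blem} and \ref{duhamel} give
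\[
M\le\frac{\|v(T)\|_X}{F(T)}+C+CM\sup_{t\ge T}(\|u(t)\|_X+\|U(t)\|_X).
\]
By Theorem \ref{eventual}, the last term is at most $M/2$ if $T$ is large. Hence $M$ is bounded independently of $S$.
\end{proof}

Now let $w_1,w_2$ tend to zero in $X$, and put
\begin{equation}\label{Ddef}
\mathcal Dv=v'+Av+L(t)v,\qquad L(t)v=B(w_1(t),v)+B(v,w_2(t)).
\end{equation}
The norm of $L(t):X\to Y$ tends to zero. We say that a function with values in $X$ or $Y$ has \emph{rate} $\gamma$ if $e^{\gamma t}$ times its norm is bounded. Let $Q_\gamma$ be the spectral projection of $A$ for $(\gamma,\infty)$.

\begin{lemma}\label{LP}
Let $\gamma\ge0$, $\gamma\notin\spec(A)$. There is $T_\gamma$ such that, for every $T\ge T_\gamma$, every $\eta\in Q_\gamma X$ and every $g:[T,\infty)\to Y$ of rate $\gamma$, the equation $\mathcal Dv=g$ has exactly one solution $v:[T,\infty)\to X$ of rate $\gamma$ with $Q_\gamma v(T)=\eta$.
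\end{lemma}

\begin{proof}
Define
\[
K_\gamma g(t)=\int_T^te^{-(t-\tau)A}Q_\gamma g(\tau)\dd\tau-\int_t^\infty e^{-(t-\tau)A}(I-Q_\gamma)g(\tau)\dd\tau.
\]
There is $c>0$ such that $\lambda-\gamma\ge c\lambda$ for all eigenvalues $\lambda>\gamma$. Therefore
\[
|\Pi_je^{-sA}Q_\gamma g|_{\alpha+1,\sigma}\le2^{j+1}e^{-(\gamma+c2^j)s}\|g\|_Y.
\]
The second integral involves finitely many eigenvalues, all less than $\gamma$. Hence
\begin{equation}\label{Kest}
\sup_{t\ge T}e^{\gamma t}\|K_\gamma g(t)\|_X\le C_\gamma\sup_{t\ge T}e^{\gamma t}\|g(t)\|_Y,
\end{equation}
with $C_\gamma$ independent of $T$. Solving on each eigenspace, we see that a function $v$ of rate $\gamma$ is a solution if and only if $v=e^{-(t-T)A}\eta+K_\gamma(g-Lv)$. By \eqref{Kest}, the right-hand side is a contraction in $v$ when $T$ is large.
\end{proof}

The existence for one rate and the uniqueness for another combine as follows.
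\begin{equation}\label{improve}
\parbox{0.82\textwidth}{If $[\gamma,\gamma']\cap\spec(A)=\emptyset$, $v$ has rate $\gamma\ge0$ and $\mathcal Dv$ has rate $\gamma'$, then $v$ has rate $\gamma'$.}
\end{equation}
Indeed, $Q_\gamma=Q_{\gamma'}$, so the solution of rate $\gamma'$ with the data $Q_\gamma v(T)$ must be $v$.

We now identify functions that agree for large $t$. For $\mu>0$ and $E=X$ or $Y$, let $\mathcal E_\mu(E)$ be the space of $E$-valued functions that have every rate $\gamma<\mu$. Let $\mathcal N_\mu$ be the kernel of $\mathcal D$ in $\mathcal E_\mu(X)$.

\begin{theorem}\label{linthm}
The following statements hold.
\begin{enumerate}[label=\tnum]
\item If $v$ is bounded in $X$ and $\mathcal Dv=0$, then $v\in\mathcal E_1(X)$.
\item For every $g\in\mathcal E_\mu(Y)$ there is $v\in\mathcal E_\mu(X)$ with $\mathcal Dv=g$.
\item Let $0<\mu<\mu'$ and $(\mu,\mu')\cap\spec(A)=\emptyset$. There is a linear map $\Phi_\mu:R_\mu H\to\mathcal N_\mu$ such that $\mathcal N_\mu=\Phi_\mu(R_\mu H)\oplus\mathcal N_{\mu'}$. If $\xi\ne0$, then $\Phi_\mu\xi$ has no rate greater than $\mu$.
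\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) is \eqref{improve} with $\gamma=0$. Choose $\gamma_-\in(0,\mu)$ with $[\gamma_-,\mu)\cap\spec(A)=\emptyset$. For (ii), apply Lemma \ref{LP} with $\gamma_-$, and then \eqref{improve}.

For (iii), fix $\gamma_+\in(\mu,\mu')$ and $T_0=\max\{T_{\gamma_-},T_{\gamma_+}\}$. For $T\ge T_0$, let $S_\pm(T)$ be the space of solutions of $\mathcal Dv=0$ on $[T,\infty)$ of rate $\gamma_\pm$. By \eqref{improve}, $\mathcal N_\mu$ is the union over $T$ of the $S_-(T)$, and $\mathcal N_{\mu'}$ is the union of the $S_+(T)$. By Lemma \ref{LP}, the map $v\mapsto Q_{\gamma_\pm}v(T)$ is a bijection from $S_\pm(T)$ onto $Q_{\gamma_\pm}X$. Since $Q_{\gamma_-}=R_\mu+Q_{\gamma_+}$, the subspace $S_+(T)$ has codimension $\dim R_\mu H$ in $S_-(T)$.

Let $\Phi_\mu\xi$ be the element of $S_-(T_0)$ with $Q_{\gamma_-}v(T_0)=\xi$. Suppose that it has a rate greater than $\mu$. Then it lies in $S_+(T_0)$ by \eqref{improve}, and $Q_{\gamma_+}v(T_0)=0$. So it vanishes and $\xi=0$. Consequently, for every $T\ge T_0$, the restrictions of the $\Phi_\mu\xi$ to $[T,\infty)$ form a space of dimension $\dim R_\mu H$ that meets $S_+(T)$ trivially. This space is a complement of $S_+(T)$ in $S_-(T)$, which proves (iii).
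\end{proof}

\section{Main results and proofs}\label{results}

\subsection{The expansion determined by the force}

\begin{theorem}\label{thmA}
Let $\alpha\ge-1/2$, $\sigma\ge0$, and let $(\mathscr A_n)$ be a coherent system. Suppose that $f\in L^2_{\rm loc}([0,\infty),V')$ and
\[
f\sim\sum_{n=1}^\infty p_n\quad\text{in }G_{\alpha,\sigma},\qquad p_n\in\mathscr P_n(G_{\alpha,\sigma}).
\]
Define $q_n\in\mathscr P_n(G_{\alpha+1,\sigma})$ recursively by
\begin{equation}\label{qn}
q_n=\mathcal Z\Big(p_n-\sum_{\mu_m+\mu_j=\mu_n}B(q_m,q_j)-\sum_{m<n}\mathcal R_nq_m\Big).
\end{equation}
Then every Leray--Hopf weak solution of \eqref{fnse} satisfies
\[
u\sim\sum_{n=1}^\infty q_n\quad\text{in }X_{\alpha+1,\sigma}.
\]
\end{theorem}

For the system of Example \ref{exsys}(a), formula \eqref{qn} is the recursion of \cite{H22}. Hence Theorem \ref{thmA} contains Theorems 6.7 and 6.11 of that paper.

\begin{proof}
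Assumption \ref{A1} holds. The remarks at the end of section \ref{classes} show by induction that $q_n\in\mathscr P_n(G_{\alpha+1,\sigma})$. Let $U=\sum_{n\le N}q_n$, so that $\|U\|_X\to0$. By \eqref{ZR} and \eqref{qn}, the residual $U'+AU+B(U,U)-f$ equals
\[
\Big(\sum_{n\le N}p_n-f\Big)+\sum_{m\le N}\Big(\mathcal Rq_m-\sum_{m<n\le N}\mathcal R_nq_m\Big)+\sum_{\substack{m,j\le N\\ \mu_m+\mu_j\ge\mu_{N+1}}}B(q_m,q_j).
\]
Each term is $\bigo(\psi^{-\mu})$ in $Y$ for all $\mu<\mu_{N+1}$. Since $\psi'/\psi\to0$, the function $e^{t/2}\psi^{-\mu}$ is increasing for large $t$. Now apply Theorem \ref{approx} with $F=\psi^{-\mu}$.
\end{proof}

The next theorem shows that every element of $X_{\alpha+1,\sigma}$ occurs, up to a scalar, in a remainder.

\begin{theorem}\label{thmopt}
Let $\xi\in X_{\alpha+1,\sigma}$, and let $F$ be a positive continuous function on $[0,\infty)$. There are a force with $|f(t)|_{\alpha,\sigma}\le F(t)$, a Leray--Hopf weak solution $u$, and numbers $c_n>0$ such that $u(3n)=c_n\xi$ for all $n\in\N$. If $|\Pi_j\xi|_{\alpha+1,\sigma}\to0$, then $f$ can be taken continuous in $G_{\alpha,\sigma}$.
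\end{theorem}

With $F(t)=e^{-t}$ we have $f\sim0$ in every system of Example \ref{exsys}, and all $q_n$ vanish. Hence any linear space that can replace $X_{\alpha+1,\sigma}$ in Theorem \ref{thmA} contains $X_{\alpha+1,\sigma}$. In particular, \eqref{ucoh} fails for $\rho=0$, even for continuous forces.

\begin{proof}
Take $\chi\in C_c^\infty(1/2,1)$ with integral one, and put
\[
g(t)=\sum_{j\ge0}2^j\chi(-2^jt)e^{-tA}\Pi_j\xi,\qquad z(t)=\int_{-\infty}^te^{-(t-\tau)A}g(\tau)\dd\tau.
\]
The $j$th term of $g$ is supported in $(-2^{-j},-2^{-j-1})$, and its norm in $Y$ is at most $C|\Pi_j\xi|_{\alpha+1,\sigma}$. These supports are disjoint, so $g$ is bounded in $Y$. It is continuous under the additional hypothesis. By Lemma \ref{duhamel}, $z$ is bounded in $X$. Direct integration gives $z(0)=\xi$.

Let $\zeta$ be a smooth function equal to $1$ for $t\le1/2$ and to $0$ for $t\ge1$. Set
\[
u(t)=\sum_{n\ge1}c_n(\zeta z)(t-3n),\qquad f=u'+Au+B(u,u).
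\]
Since $(\zeta z)'+A(\zeta z)=g+\zeta'z$, we have $\|f\|_Y\le C(c_n+c_n^2)$ on $[3n-1,3n+1]$, and $f=0$ elsewhere. It remains to choose the $c_n$ small. The solution $u$ is locally bounded in $X$, so it is a Leray--Hopf weak solution.
\end{proof}

\subsection{The expansion beyond all orders}
Let $1=\nu_1<\nu_2<\cdots$ be the elements of the additive semigroup generated by $\spec(A)$. Let $\mathcal S=\prod_{\Lambda\in\spec(A)}R_\Lambda H$, and give the component $\xi_\Lambda$ of $\xi\in\mathcal S$ the weight $\Lambda$.

\begin{theorem}\label{thmB}
Let Assumption \ref{A1} hold, and fix a Leray--Hopf weak solution $u_*$. There are polynomials $h_n(t,\xi)$ in $(\xi_\Lambda)_{\Lambda\le\nu_n}$, homogeneous of weight $\nu_n$, whose coefficients are $X$-valued functions of large $t$ that are $\bigo(e^{\varep t})$ for all $\varep>0$, and which have the following properties.
\begin{enumerate}[label=\tnum]
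\item For every Leray--Hopf weak solution $u$ there is exactly one $\xi=\mathcal W(u)\in\mathcal S$ such that
\begin{equation}\label{Bexp}
\Big\|u(t)-u_*(t)-\sum_{n=1}^Nh_n(t,\xi)e^{-\nu_nt}\Big\|_X=\bigo(e^{-\gamma t})\quad\text{for all }N\ge0,\ \gamma<\nu_{N+1}.
\end{equation}
\item If $\mathcal W(u)$ and $\mathcal W(\tilde u)$ first differ at $\Lambda$, then $\limsup_{t\to\infty}t^{-1}\ln\|u-\tilde u\|_X=-\Lambda$. If they are equal, then $\|u-\tilde u\|_X=\bigo(e^{-\gamma t})$ for all $\gamma$.
\item Any prescribed values of finitely many components of $\mathcal W(u)$ are attained by a Leray--Hopf weak solution $u$ on some interval $[T,\infty)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal D$ be given by \eqref{Ddef} with $w_1=w_2=u_*$; this is allowed by Theorem \ref{eventual}. We construct $v_n=h_ne^{-\nu_nt}$ recursively, with coefficients in $\mathcal E_{\nu_n}(X)$.

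Given $v_1,\ldots,v_{n-1}$, the right-hand side of
\begin{equation}\label{vn}
\mathcal D\tilde v_n=-\sum_{\nu_m+\nu_j=\nu_n}B(v_m,v_j)
\end{equation}
is a polynomial of weight $\nu_n$ in $(\xi_\Lambda)_{\Lambda<\nu_n}$ with coefficients in $\mathcal E_{\nu_n}(Y)$. We solve \eqref{vn} for each coefficient by Theorem \ref{linthm}(ii), and set
\[
v_n=\tilde v_n+\Phi_{\nu_n}\xi_{\nu_n}.
\]
Here $\Phi_{\nu_n}$ comes from Theorem \ref{linthm}(iii) with $\mu'=\nu_{n+1}$, and the last term is absent if $\nu_n\notin\spec(A)$.

\emph{Existence in} (i). The difference $v=u-u_*$ solves $v'+Av+B(u,v)+B(v,u_*)=0$. Theorem \ref{linthm}(i), with $w_1=u$ and $w_2=u_*$, gives $v\in\mathcal E_1(X)$. This is \eqref{Bexp} for $N=0$.

Suppose that the $\xi_\Lambda$ with $\Lambda<\nu_n$ have been found, so that $r=v-S\in\mathcal E_{\nu_n}(X)$, where $S=\sum_{m<n}v_m$. Since $\mathcal Dv=-B(v,v)$, equation \eqref{vn} gives
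\[
\mathcal D(r-\tilde v_n)=-B(r,v)-B(S,r)-\sum_{\substack{m,j<n\\ \nu_m+\nu_j\ge\nu_{n+1}}}B(v_m,v_j).
\]
The right-hand side is in $\mathcal E_{\nu_{n+1}}(Y)$, because $\nu_n+1\ge\nu_{n+1}$. By Theorem \ref{linthm}(ii), it equals $\mathcal Dz$ for some $z\in\mathcal E_{\nu_{n+1}}(X)$. Then $r-\tilde v_n-z\in\mathcal N_{\nu_n}$. By Theorem \ref{linthm}(iii), there is $\xi_{\nu_n}$ such that $r-\tilde v_n-\Phi_{\nu_n}\xi_{\nu_n}\in\mathcal E_{\nu_{n+1}}(X)$. This completes the induction.

\emph{Uniqueness, and} (ii). If $\xi$ and $\xi'$ first differ at $\Lambda=\nu_n$, then
\begin{equation}\label{firstdiff}
\sum_{m\le n}\big(v_m(\xi)-v_m(\xi')\big)=\Phi_\Lambda(\xi_\Lambda-\xi'_\Lambda).
\end{equation}
This function has every rate below $\Lambda$ and none above. Both assertions follow.

(iii) Given $(\xi_\Lambda)_{\Lambda\le\nu_N}$, let $S=\sum_{n\le N}v_n$. Then $R=\mathcal DS+B(S,S)\in\mathcal E_{\nu_{N+1}}(Y)$. Fix $\gamma\in(\nu_N,\nu_{N+1})$. By \eqref{Kest}, for large $T$ the map
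\[
r\mapsto-K_\gamma\big(Lr+B(S,r)+B(r,S)+B(r,r)+R\big)
\]
is a contraction of the ball $\sup_{t\ge T}e^{\gamma t}\|r\|_X\le1$. With $r$ its fixed point, $u=u_*+S+r$ solves \eqref{fnse} on $[T,\infty)$ and is bounded in $X$. By \eqref{firstdiff}, $\mathcal W(u)$ has the prescribed components.
\end{proof}

\subsection{Injectivity of the normalization map}

\begin{theorem}\label{thmC}
The following statements hold.
\begin{enumerate}[label=\tnum]
\item Let Assumption \ref{A1} hold, with $\alpha>-1/4$ or $\sigma>0$, and suppose that $|f|_{\alpha,\sigma}\in L^2(T,\infty)$ for some $T$. If $\mathcal W(u)=\mathcal W(\tilde u)$, then $u(t)=\tilde u(t)$ for all large $t$.
\item Let $\Omega=(0,2\pi)^3$. There are a smooth force $f$ and smooth solutions $u^+,u^-$ of \eqref{fnse} on $[0,\infty)$ such that $u^+(t)\ne u^-(t)$ for all $t$, and
\[
\|f(t)\|_{H^N}=\bigo(t^{-\mu}),\qquad\|u^+(t)-u^-(t)\|_{H^N}=\bigo(\exp(-t^\gamma))
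\]
for all $N\in\N$, $\mu<1/2$ and $\gamma<2$. In particular, $f\in L^p((0,\infty),H^N)$ for all $p>2$, and $\mathcal W(u^+)=\mathcal W(u^-)$ for $\sigma=0$ and every $\alpha$.
\end{enumerate}
\end{theorem}

Part (ii) is proved in section \ref{example}.

\begin{proof}[Proof of part {\rm(i)}]
Choose $\beta\in[7/8,1)$ with $G_{\alpha+\beta,\sigma}\subset L^\infty$. The function $m(t)=|u(t)|_{\alpha+\beta,\sigma}$ tends to zero by Theorem \ref{eventual}. For large $T$, Duhamel's formula and Lemma \ref{Blem} give
\[
m(t)\le e^{-(t-T)}m(T)+C\int_T^t(t-\tau)^{-\beta}e^{-(t-\tau)/2}\big(\|f(\tau)\|_Y+m(\tau)^2\big)\dd\tau.
\]
Apply Young's inequality in $L^2(T,S)$, absorb the term $m^2$, and let $S\to\infty$. This gives $m\in L^2(T,\infty)$. The same holds for $\tilde u$, so $M=\|u\|_{L^\infty}+\|\tilde u\|_{L^\infty}\in L^2(T,\infty)$.

Let $v=u-\tilde u$ and $z=A^{-1/2}v$. Then $z'+Az=g$, where
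\[
|g|=|B(u,v)+B(v,\tilde u)|_{-1/2,0}\le M|v|=M\|z\|.
\]
Also $z\in L^2_{\rm loc}(G_{1,0})$ and $z'\in L^2_{\rm loc}(H)$. While $z\ne0$, the quotient $\lambda=\|z\|^2/|z|^2$ satisfies
\[
\frac{\lambda'}2=\frac{-|(A-\lambda)z|^2+\langle g,(A-\lambda)z\rangle}{|z|^2}\le\frac{M^2\lambda}4,\qquad(\ln|z|)'\ge-\lambda-M\sqrt\lambda\ge-2\lambda-\frac{M^2}4.
\]
Suppose that $z(t_0)\ne0$ for some $t_0\ge T$. The first inequality shows that $\lambda$ is bounded up to the first zero of $z$ after $t_0$. The second then shows that there is no such zero, and that $|z(t)|\ge ce^{-Ct}$ with $c>0$. This contradicts Theorem \ref{thmB}(ii).
\end{proof}

\begin{remark}\label{open}
Consider the forces \eqref{fcoh} of \cite{H22}. If $\psi(t)=t$ and $\mu_1>1/2$, then \eqref{full} determines the solution for large time. For logarithmic or iterated logarithmic $\psi$ it need not, since the force in Theorem \ref{thmC}(ii) satisfies \eqref{fcoh} with $\sigma=0$ and all $\phi_n=0$. We have not settled the case $\psi(t)=t$, $\mu_1\le1/2$. We also do not know whether (ii) is possible with $\sigma>0$, or whether (i) holds for $\sigma=0$ and $\alpha\le-1/4$.
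\end{remark}

\begin{remark}
Theorems \ref{thmA}, \ref{thmopt}, \ref{thmB} and \ref{thmC}(i) also hold in a smooth bounded domain with the no-slip condition, for $\sigma=0$ and $-1/2\le\alpha\le0$. After scaling the first eigenvalue to $1$, only Lemma \ref{Blem} needs a new proof. It follows for $\alpha=-1/2$ from $G_{3/8,0}\subset L^4$, for $\alpha=0$ from $G_{7/8,0}\subset L^\infty$, and in between by complex interpolation.
\end{remark}

\section{Two solutions with the same complete expansion}\label{example}

In this section $\Omega=(0,2\pi)^3$. Suppose that $w$ and $v$ are real, $B(w,w)=0$, and
\begin{equation}\label{LNS}
v'+Av+B(w,v)+B(v,w)=0.
\end{equation}
Then
\begin{equation}\label{upm}
u^\pm=w\pm v\quad\text{both solve \eqref{fnse} with}\quad f=w'+Aw+B(v,v).
\end{equation}
We shall find a small drift $w$ that carries a complex solution of \eqref{LNS} through a sequence of plane waves with wave vectors tending to infinity. Raising a wave vector from $k$ to $k+l$ takes a drift of size only about $1/|k|$, provided that $l$ is short and orthogonal to $k$. Lowering it is almost free. So we first show that vectors $k$ with a short orthogonal vector occur at almost every length.

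\subsection{Orthogonal lattice vectors}

\begin{lemma}\label{arith}
Let $0<\varep<1$. For all large $\lambda$ there are $k,l\in\Z^3$ such that $k\cdot l=0$, $|k|^2\equiv|l|^2\equiv1\pmod4$, and
\[
\lambda-\lambda^\varep\le|k|^2<\lambda,\qquad\lambda^\varep<|l|^2\le2\lambda^\varep.
\]
\end{lemma}

\begin{proof}
Put $M=\lambda^\varep$. For $0<\theta<\varep$, let $\mathcal I$ be the set of integers $n\equiv1\pmod4$ in $[\lambda-M,\lambda)$ that have no prime factor below $\lambda^\theta$. By the fundamental lemma of the sieve \cite[Chapter 6]{IK}, we can fix $\theta=\theta(\varep)$ so that $\#\mathcal I\ge cM/\ln\lambda$ with $c>0$. Each $n\in\mathcal I$ has at most $r=\lceil1/\theta\rceil$ prime factors. Let $\mathcal Q$ be the set of primes $q\equiv1\pmod4$ in $(M,2M]$, so that $\#\mathcal Q\sim M/(2\ln M)$.

We use Linnik's argument with the large sieve. For odd squarefree $m$ with $1<m\le\lambda$, the Jacobi symbol $(\frac\cdot m)$ is a primitive character modulo $m$. Call $m$ \emph{exceptional} if $|\sum_{q\in\mathcal Q}(\frac qm)|>2^{-r-1}\#\mathcal Q$. Let $h=\lceil2/\varep\rceil$, and write
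\[
\Big(\sum_{q\in\mathcal Q}\Big(\frac qm\Big)\Big)^h=\sum_{j\le(2M)^h}c_j\Big(\frac jm\Big),\qquad\text{where}\quad\sum_jc_j^2\le h!\,(\#\mathcal Q)^h.
\]
The large sieve inequality \cite[Theorem 7.13]{IK} gives
\[
\sum_m\Big|\sum_{q\in\mathcal Q}\Big(\frac qm\Big)\Big|^{2h}\le\big(\lambda^2+(2M)^h\big)\sum_jc_j^2\le CM^h(\#\mathcal Q)^h.
\]
So there are at most $C(\ln\lambda)^h$ exceptional $m$. An exceptional divisor of an element of $\mathcal I$ is at least $\lambda^\theta$, so it divides at most $2M\lambda^{-\theta}$ elements of $\mathcal I$. Hence some $n\in\mathcal I$ has no exceptional divisor. Expanding the product over the primes $p\mid n$, we obtain
\[
\sum_{q\in\mathcal Q}\prod_{p\mid n}\Big(1+\Big(\frac{-q}p\Big)\Big)\ge\#\mathcal Q-2^r2^{-r-1}\#\mathcal Q=\frac{\#\mathcal Q}2.
\]
The primes $q\mid n$ contribute at most $r2^r$. Thus there is $q\in\mathcal Q$ with $(\frac{-q}p)=1$ for all $p\mid n$.

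The rest is classical; see \cite{Voight} for the facts used. The Hilbert symbol $(-n,-q)_p$ equals $-1$ for $p=\infty$. It equals $-1$ for $p=2$, since $n\equiv q\equiv1\pmod4$. It equals $1$ for all odd $p\ne q$ by the choice of $q$, and hence for $p=q$ by Hilbert reciprocity. The quaternion algebra $(-n,-q)_{\mathbb Q}$ is therefore isomorphic to the rational Hamilton quaternions. So these contain anticommuting pure quaternions $k,l$ with $k^2=-n$ and $l^2=-q$. The order they generate lies in a maximal order, and all maximal orders of this algebra are conjugate to the Hurwitz order. After a conjugation, $k$ and $l$ are pure Hurwitz quaternions, that is, vectors in $\Z^3$. They have squared lengths $n$ and $q$, and they are orthogonal because they anticommute.
\end{proof}

\subsection{Shear flows and two control lemmas}
Let $k,l\in\Z^3$ be linearly independent. Choose an orthonormal frame $e_1,e_2,e_3$ such that
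\[
l=|l|e_2,\qquad k=|l|(\kappa e_1+\vartheta e_2),\qquad\kappa=|k\times l|/|l|^2.
\]
Put $y=l\cdot\vecx$, $s=|l|^2t$, and
\[
d_j=|k+jl|^2/|l|^2=\kappa^2+(j+\vartheta)^2.
\]
A \emph{profile} is a real $C^\infty$ function $U(y,s)=\sum_{m\ne0}U_m(s)e^{imy}$, defined for all $s\in\R$. For two profiles $U,Z$, consider
\begin{equation}\label{ansatz}
w=\frac{|l|}\kappa(Ue_1+Ze_3),\qquad v=\sum_{j\in\Z}\Big(a_j\frac{(j+\vartheta)e_1-\kappa e_2}{d_j}+b_je_3\Big)e^{i(k+jl)\cdot\vecx}.
\end{equation}
The field $w$ is real and divergence-free, has zero average, and satisfies $B(w,w)=0$. In the frame $(e_j)$, the vorticity of the planar part of $v$ is
\[
\omega=\partial_1v_2-\partial_2v_1=-i|l|\sum_ja_je^{i(k+jl)\cdot\vecx}.
\]
Nothing depends on the third coordinate, so \eqref{LNS} is equivalent to
\[
\partial_t\omega-\Delta\omega+w_1\partial_1\omega-v_2\partial_2^2w_1=0,\qquad\partial_tv_3-\Delta v_3+w_1\partial_1v_3+v_2\partial_2w_3=0.
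\]
This is the Orr--Sommerfeld--Squire system. With a dot denoting ${\rm d}/{\rm d}s$, it becomes
\begin{align}
\dot a_j+d_ja_j&=-i\sum_mU_m\Big(1-\frac{m^2}{d_{j-m}}\Big)a_{j-m},\label{aeq}\\
\dot b_j+d_jb_j&=-i\sum_mU_mb_{j-m}+\sum_mimZ_m\frac{a_{j-m}}{d_{j-m}}.\label{beq}
\end{align}
We work in $\ell^2(\Z)$, with norm $|\cdot|$ and standard basis $(\delta_j)$.

In the next two lemmas,
\begin{equation}\label{rj}
r_j=j^2+2\theta j,\qquad1/4\le|\theta|\le1,
\end{equation}
and the constants do not depend on $\theta$.

\begin{lemma}\label{moment}
Let $0<T\le1$, and let $h\in\ell^2$ with $h_0=0$. There is a profile $g$, supported in $T/2<s<T$, such that $\int_0^Te^{r_js}g_j(s)\dd s=h_j$ for all $j\ne0$, and $\|g\|_{C^N}\le C_NT^{-C_N}|h|$ for all $N$.
\end{lemma}

\begin{proof}
Let $\chi_T(s)=T^{-1}\chi(s/T)$, where $\chi\in C_c^\infty(1/2,1)$ has integral one. For $m\ge1$, set $g_{-m}=\overline{g_m}$ and
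\[
g_m=\frac1{4\theta m}\Big[\overline{h_{-m}}\,(\partial_s+r_m)\big(e^{-r_{-m}s}\chi_T\big)-h_m\,(\partial_s+r_{-m})\big(e^{-r_ms}\chi_T\big)\Big].
\]
Since $r_m-r_{-m}=4\theta m$, integration by parts gives $\int e^{r_ms}g_m=h_m$ and $\int e^{r_{-m}s}g_m=\overline{h_{-m}}$. On the support of $\chi_T$ we have $e^{-r_{\pm m}s}\le e^2e^{-m^2T/4}$. Hence
\[
|\partial_s^ng_m|\le C_n(m^2+T^{-1})^{n+2}e^{-m^2T/4}|h|,
\]
and the bounds follow by summing over $m$.
\end{proof}

\begin{lemma}\label{clean}
Let $|c_{m,n}|\le8m^2$ and $|c_{m,0}|\ge1$ for $m\ne0$ and $n\in\Z$. Consider
\begin{equation}\label{zeq}
\dot z_j+r_jz_j=-i\sum_mU_mc_{m,j-m}z_{j-m}.
\end{equation}
There is an absolute constant $\varep_0>0$ with the following property. If $|z(0)-\delta_0|\le\varep\le\varep_0$, then there is a profile $U$, supported in $0\le s\le1$, such that $\|U\|_{C^N}\le C_N\varep$ for all $N$, and $z(1)=c\,\delta_0$ with $1/2\le|c|\le2$.
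\end{lemma}

\begin{proof}
Write the right-hand side of \eqref{zeq} as $M(s)z$. The norm of $M(s)$ on $\ell^2$ is at most $C\|U\|_{C^4}$. Note also that $r_j\ge-1$.

Suppose first that $z(0)=\delta_0+h$ with $h_0=0$, and let $0<T\le1$. Take $U$ from Lemma \ref{moment} with the moments $h_j/(ic_{j,0})$. Then the solution of
\[
\dot\zeta_j+r_j\zeta_j=(M\delta_0)_j,\qquad\zeta(0)=h,
\]
vanishes at $s=T$. Both $\|M\|$ and $|\zeta|$ are at most $CT^{-C}|h|$. The error $\rho=z-\delta_0-\zeta$ satisfies $\dot\rho_j+r_j\rho_j=(M\rho+M\zeta)_j$ and $\rho(0)=0$. If $\|M\|\le1$, Gronwall's inequality gives $|\rho(T)|\le CT^{-C}|h|^2$. Thus there is an absolute constant $K\ge2$ such that, if $T=2^{-n}$ with $n\ge1$ and $K^n|h|\le1$, then
\[
z(T)=c_n(\delta_0+h'),\qquad h'_0=0,\qquad|h'|\le K^n|h|^2,\qquad|c_n-1|\le K^n|h|^2.
\]

Now divide the given $z(0)$ by $z_0(0)$, and apply this step on consecutive intervals of lengths $2^{-n}$, $n\ge1$. Let $\varep_n$ be the value of $|h|$ at the start of the $n$th interval. Then $\varep_1\le2\varep$ and $K^{n+2}\varep_{n+1}\le(K^{n+1}\varep_n)^2$. If $K^2\varep_1\le1/2$, it follows that
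\[
\varep_n\le\varep_1K^{1-n}2^{1-2^{n-1}}.
\]
So every step is admissible, and $\prod c_n$ converges to a number close to $1$. The $C^N$ norm of the $n$th control is at most $C_N2^{nC_N}\varep_n$, which is bounded by $C_N'\varep$ and tends to zero. Hence the controls join to a profile that vanishes to infinite order at $s=1$. The conclusion follows from the continuity of $z$ at $s=1$.
\end{proof}

\subsection{Moving a plane wave}
We say that $w$ \emph{steers} $(k,E)$ to $(k',E')$ in time $T$ if $w$ has the form \eqref{ansatz}, is supported in $0\le t\le T$, and the solution of \eqref{LNS} with $v(0)=Ee^{ik\cdot\vecx}$ is a nonzero multiple of $E'e^{ik'\cdot\vecx}$ at time $T$. The $C^N$ norms of $w$ are taken in $(\vecx,t)$.

\begin{proposition}\label{up}
Let $k,l\in\Z^3$ be nonzero and orthogonal, and let $E=k\times l$. There is a drift that steers $(k,E)$ to $(k+l,E)$ in time $2$, with
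\[
\|w\|_{C^N}\le C_N|l|^{2N+2}/|k|\quad\text{for all }N.
\]
All wave vectors of $v$ have length at least $|k|$.
\end{proposition}

\begin{proof}
Here $\vartheta=0$, $\kappa=|k|/|l|$, and $E$ is parallel to $e_3$. Take $Z=0$. Then $a=0$, and, up to a constant factor, $\Theta=e^{\kappa^2s}\sum_jb_je^{ijy}$ solves
\[
\partial_s\Theta=\partial_y^2\Theta-iU\Theta,\qquad\Theta(y,0)=1.
\]
This problem does not involve $k$ or $l$.

Choose a smooth, odd, $2\pi$-periodic function $\phi$ that equals $y$ on so much of $(-\pi,\pi)$ that the Fourier coefficients of $e^{i\phi}$ are within $\varep_0/2$ of $\delta_1$. Let $U=-\chi_\tau(s)\phi(y)$, with $\chi_\tau$ as in Lemma \ref{moment}. The function $\exp(i\phi\int_0^s\chi_\tau)$ solves the equation up to an error that is bounded independently of $\tau$. The evolution is a contraction in $L^2$, so $\|\Theta(\cdot,\tau)-e^{i\phi}\|_{L^2}\le C\tau$. Fix a small $\tau<1$. Then apply Lemma \ref{clean} to $z_j=e^{s-\tau}\widehat\Theta_{j+1}$, with $\theta=1$ and $c_{m,n}=1$.

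We obtain one fixed profile, supported in $0\le s\le2$, that takes $1$ to a nonzero multiple of $e^{iy}$. The bounds follow from \eqref{ansatz}, as $|l|/\kappa=|l|^2/|k|$ and $|k+jl|\ge|k|$.
\end{proof}

\begin{proposition}\label{down}
Let $k,k',E,E'\in\Z^3$ satisfy
\begin{gather*}
|k|^2/2\le|k'|^2<|k|^2,\qquad k\cdot k'\le0,\qquad|E|,|E'|\le|k|^2,\\
E\cdot k=E'\cdot k'=0,\qquad E\cdot k'\ne0,\qquad E'\cdot k\ne0.
\end{gather*}
There is an absolute constant $\eta_0\in(0,1)$ such that, for $0<\eta\le\eta_0$, some drift steers $(k,E)$ to $(k',E')$ in time $4+2\ln(1/\eta)$, with
\[
\|w\|_{C^N}\le C_N|k|^{2N+6}\eta\quad\text{for all }N.
\]
All wave vectors of $v$ have length at least $|k'|$.
\end{proposition}

\begin{proof}
The vectors $k$ and $k'$ are linearly independent, since $E\cdot k=0\ne E\cdot k'$. Take $l=k'-k$. From $|k|^2+|k'|^2\le|l|^2\le4|k|^2$ we get
\[
\tfrac18\le d_1\le\tfrac12,\qquad d_0\le\tfrac23,\qquad0<d_0-d_1\le\tfrac13.
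\]
Since $d_1-d_0=1+2\vartheta$, we have $\vartheta\in[-2/3,-1/2)$. Therefore $d_1<d_0<d_j$ for all $j\ne0,1$, which gives the last assertion. Also, both $\theta=\vartheta$ and $\theta=\vartheta+1$ satisfy \eqref{rj}.

In terms of \eqref{ansatz}, the multiples of $Ee^{ik\cdot\vecx}$ have $b_0=\beta a_0$, and those of $E'e^{ik'\cdot\vecx}$ have $b_1=\beta'a_1$, for certain numbers $\beta,\beta'$. Indeed, the planar part of $E$ has length
\[
|E\times e_3|=\frac{|E\cdot k'|\,|k|}{|k\times k'|}\ge\frac1{|k|},
\]
and likewise for $E'$. It follows that $|\beta|,|\beta'|\le3|k|^3$.

We use five consecutive intervals in the variable $s$, and restart $s$ from $0$ on each. In this proof, $\bigo(\cdot)$ denotes bounds with absolute constants. Let $D=\operatorname{diag}(d_j)$.

\emph{Step 1 (length $1$, $U=0$).} Normalize $v$ so that $a=e^{-d_0(s-1)}\delta_0$. Then $\tilde b=e^{d_0(s-1)}b$ satisfies
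\[
\dot{\tilde b}_j+(d_j-d_0)\tilde b_j=ijZ_j/d_0.
\]
Let $\zeta\in\C$ be a number to be chosen below. Lemma \ref{moment}, with $\theta=\vartheta$ and $g=\partial_yZ$, gives a profile $Z$ with $\|Z\|_{C^N}\le C_N|\zeta|$ such that, at the end of this step,
\[
a=\delta_0,\qquad b=\beta\delta_0+\zeta\delta_1.
\]

\emph{Step 2 (length $1$, $Z=0$).} Let $U=2\eta\chi(s)\cos y$, where $\chi\in C_c^\infty(0,1)$ is nonnegative with integral one. At the end of this step, Duhamel's formula for \eqref{aeq} gives $|a|=\bigo(1)$ and
\[
a_1=-i\eta\Big(1-\frac1{d_0}\Big)\int_0^1e^{-d_1(1-s)-d_0s}\chi(s)\dd s+\bigo(\eta^2).
\]
Since $1/2\le|1-1/d_0|\le7$, the modulus $|a_1|$ is comparable to $\eta$.

\emph{Step 3 (length $S=2\ln(1/\eta)/(d_0-d_1)$, $U=Z=0$).} Let $\varrho=e^{-d_1S}$, and let $P$ be the orthogonal projection onto $\delta_1$. Then $e^{-SD}=\varrho(P+\bigo(\eta^2))$. At the end of this step we have $a=a_1(\delta_1+\bigo(\eta))$, with $|a_1|$ comparable to $\varrho\eta$.

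\emph{Step 4 (length $1$, $Z=0$).} Apply Lemma \ref{clean} to $z_j=e^{d_1s}a_{j+1}(s)/a_1(0)$, with $\theta=\vartheta+1$ and $c_{m,n}=1-m^2/d_{n+1}$. Its hypotheses hold because $d_j\ge1/8$ and $d_1\le1/2$. We obtain $U$ with $\|U\|_{C^N}\le C_N\eta$, and, at the end of this step,
\[
a=a^*\delta_1,\qquad\text{with }|a^*|\text{ comparable to }\varrho\eta.
\]

\emph{Choice of $\zeta$.} Neither $a$ nor $U$ depends on $\zeta$. By \eqref{beq}, Steps 2--4 act on $b$ by the linear operator
\[
\mathcal T=\varrho\,\big(e^{-D}+\bigo(\eta)\big)\big(P+\bigo(\eta^2)\big)\big(e^{-D}+\bigo(\eta)\big).
\]
Thus
\[
\mathcal T\delta_0=\varrho\big(\bigo(\eta)\delta_1+\bigo(\eta^2)\big),\qquad\mathcal T\delta_1=\varrho\big(e^{-2d_1}\delta_1+\bigo(\eta)\big).
\]
We can therefore choose $\zeta=\bigo(|k|^3\eta)$ so that $b=\mathcal T(\beta\delta_0+\zeta\delta_1)$ has $b_1=\beta'a^*$. Then
\[
|(I-P)b|=\bigo(|k|^3\varrho\eta^2)=\bigo(|k|^3\eta|a^*|).
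\]

\emph{Step 5 (length $1$, $U=0$).} Now $a=a^*e^{-d_1s}\delta_1$, and $\tilde b_j=e^{d_1s}b_{j+1}/a^*$ satisfies
\[
\dot{\tilde b}_j+(d_{j+1}-d_1)\tilde b_j=ijZ_j/d_1.
\]
Lemma \ref{moment}, with $\theta=\vartheta+1$, gives $Z$ with $\|Z\|_{C^N}\le C_N|k|^3\eta$ that brings $\tilde b_j$ to zero for all $j\ne0$. The component $\tilde b_0=\beta'$ stays constant. At the end of this step, $v$ is a nonzero multiple of $E'e^{ik'\cdot\vecx}$.

Since $|l|^2(d_0-d_1)=|k|^2-|k'|^2\ge1$, the total time in the variable $t$ is $(4+S)/|l|^2\le4+2\ln(1/\eta)$. Finally, $|l|/\kappa\le|l|^3$ and $|l|\le2|k|$, which gives the bound for $w$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}(ii)}
By a diagonal argument, Lemma \ref{arith} holds for all large $\lambda$ with an exponent $\varep=\varep(\lambda)$ that tends to zero. Start from a large integer $\lambda_1$. Given $\lambda_n$, take the pair $(k_n,l_n)$ that the lemma provides for $\lambda=\lambda_n$, and put
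\[
E_n=k_n\times l_n,\qquad\lambda_{n+1}=|k_n+l_n|^2.
\]
Then
\[
\lambda_n/2\le|k_n|^2<\lambda_n<\lambda_{n+1}\le2\lambda_n,\qquad|l_n|=\lambda_n^{o(1)}.
\]
The $\lambda_n$ are integers, so $\lambda_n\ge n$.

We adjust each pair by a symmetry of the lattice. A vector whose squared length is $1$ modulo $4$ has exactly one odd coordinate. As $k_n\cdot l_n=0$, the vectors $k_n,l_n,E_n$ are congruent modulo $2$ to the three standard basis vectors in some order. Permute the coordinates of the pair $(k_{n+1},l_{n+1})$ so that $k_{n+1}\equiv E_n\pmod2$. Then $E_n\cdot k_{n+1}$ and $E_{n+1}\cdot(k_n+l_n)$ are odd, hence nonzero. Changing the sign of $k_{n+1}$ if necessary, we also have $(k_n+l_n)\cdot k_{n+1}\le0$. Finally, $|E_n|,|E_{n+1}|\le\lambda_{n+1}$.

The $n$th cycle consists of two moves,
\[
(k_n,E_n)\longrightarrow(k_n+l_n,E_n)\longrightarrow(k_{n+1},E_{n+1}).
\]
The first is given by Proposition \ref{up}, and the second by Proposition \ref{down} with $\eta=\exp(-\ln^2\lambda_n)$. The cycle lasts $6+2\ln^2\lambda_n$ units of time. Placing the cycles one after another gives a smooth drift $w$ on $[0,\infty)$ with $B(w,w)=0$. If $t$ lies in the $n$th cycle, then $t\le C\lambda_n\ln^2\lambda_n$, so $\lambda_n\ge t^{1-o(1)}$. The two propositions now show that each space-time derivative of $w$ is bounded at time $t$ by
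\begin{equation}\label{wdecay}
\lambda_n^{-1/2+o(1)}\le t^{-1/2+o(1)}.
\end{equation}

Let $v$ be the real part of the solution of \eqref{LNS} with data $E_1e^{ik_1\cdot\vecx}$. It is a smooth solution of \eqref{LNS}, because $w$ is real and smooth. It is nonzero at the start of every cycle. By forward uniqueness it is therefore nonzero at all times.

During the $n$th cycle, all wave vectors of $v$ have squared length at least $\lambda_n/2$. The energy identity gives
\[
\frac{{\rm d}}{{\rm d}t}|v|\le\Big(-\frac{\lambda_n}2+C\|\nabla w\|_{L^\infty}\Big)|v|.
\]
Hence $|v(t)|=\bigo(\exp(-t^\gamma))$ for all $\gamma<2$. Since all derivatives of $w$ are bounded, parabolic regularity gives $\|v(t+1)\|_{H^N}\le C_N|v(t)|$. So the same decay holds in every $H^N$.

Define $u^\pm$ and $f$ by \eqref{upm}. Then $u^+-u^-=2v$, and \eqref{wdecay} gives $\|f(t)\|_{H^N}=\bigo(t^{-\mu})$ for all $N$ and $\mu<1/2$. By Theorem \ref{thmB}(ii), $\mathcal W(u^+)=\mathcal W(u^-)$. The proof is complete.\qed

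\begin{remark}
A passive scalar advected by the drift \eqref{ansatz} obeys \eqref{beq} with $Z=0$. Proposition \ref{up} applies to it unchanged, and so do Steps 2--4 of Proposition \ref{down}, with $c_{m,n}=1$. This gives a smooth drift on $\mathbb T^3$ that satisfies \eqref{wdecay}, and a nonzero scalar that decays like $\exp(-t^{2-o(1)})$. In \cite{Rowan}, superexponential decay with a smooth drift was obtained on $\mathbb T^4$, without an explicit rate.
\end{remark}

\end{document}
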